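\documentclass[12pt,centertags,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,hyperref}
\usepackage[a4paper,width=16.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage[utf8]{inputenc}

\def\dbar{{\bar\partial}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\F{{\mathscr F}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Baum-Bott currents by transgression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\F$ be a singular holomorphic foliation whose normal sheaf has a locally free resolution. Kaufmann, L\"ark\"ang and Wulcan proved that the Baum-Bott residues of $\F$ are represented by currents on the singular set, which are limits of characteristic forms and are canonical when the codimension is large enough. We give a short proof of their theorem. The current turns out to be a smooth form plus the differential of the principal value of one transgression form. Apart from Hironaka's theorem, the analysis comes down to one integration by parts, and no result on residue currents is assumed.
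\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be a holomorphic foliation of rank $\kappa$ on a connected complex manifold $M$ of dimension $n$, with normal sheaf $N\F$ and singular set $S$. Throughout, $\Phi\in\C[z_1,\ldots,z_n]$ is a homogeneous symmetric polynomial whose degree $\ell$ satisfies $n-\kappa<\ell\leq n$. The characteristic class $\Phi(N\F)$ vanishes away from $S$, and Baum and Bott \cite{BB} used this to attach a residue $\res^\Phi(\F;Z)\in H_{2n-2\ell}(Z,\C)$ to each compact connected component $Z$ of $S$.

Kaufmann, L\"ark\"ang and Wulcan \cite{KLW} lifted these homology classes to currents. They start from a resolution by holomorphic vector bundles
\begin{equation}\label{resolution}
0\to E_N\xrightarrow{\varphi_N}\cdots\xrightarrow{\varphi_2}E_1\xrightarrow{\varphi_1}E_0=TM\to N\F\to0.
\end{equation}
Connections $D=(D_0,\ldots,D_N)$ on these bundles have a characteristic form
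\[
\Phi(D)=(i/2\pi)^\ell\,\Phi\big(\Theta(D_N)|\ldots|\Theta(D_0)\big),
\]
see Section~\ref{sec:forms}. The aim of this note is to give a simpler proof of the main theorem of \cite{KLW}.

\begin{thm}\label{main}
Suppose that the bundles in \eqref{resolution} carry Hermitian metrics and $(1,0)$-connections $D_0,\ldots,D_N$, with $D_0$ torsion free. From these data one can construct $(1,0)$-connections $\widehat D^\epsilon=(\widehat D^\epsilon_0,\ldots,\widehat D^\epsilon_N)$, $\epsilon>0$, such that $\Phi(\widehat D^\epsilon)$ converges as $\epsilon\to0$ to a current $R^\Phi=\sum_Z R^\Phi_Z$. Here $Z$ runs over the connected components of $S$, and the following holds.
\begin{enumerate}
\item[(i)] $R^\Phi_Z$ is closed, has degree $2\ell$, and is supported on $Z$. It is determined by the resolution, the metrics and the connections in any neighborhood of $Z$.
\item[(ii)] If $Z$ is compact, then $R^\Phi_Z$ represents $\res^\Phi(\F;Z)$.
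\item[(iii)] If $\codim Z\geq\ell$, then $R^\Phi_Z$ does not depend on the metrics and connections.
\end{enumerate}
\end{thm}

We use the same connections as \cite{KLW}, so we obtain the same currents. They have the form $\widehat D^\epsilon=D+\chi_\epsilon A$, where $A$ is singular along $S$ and $\chi_\epsilon$ cuts off a shrinking neighborhood of $S$. In \cite{KLW} the form $\Phi(\widehat D^\epsilon)$ is expanded in $\chi_\epsilon$ and $d\chi_\epsilon$, and the terms are treated with the calculus of almost semi-meromorphic currents \cite{AW18}. Part (iii) is deduced from the dimension principle for pseudomeromorphic currents \cite{AW10}. Both theories rest on resolution of singularities.

Our proof goes through the formula
\begin{equation}\label{formula}
R^\Phi=\Phi(D)+d[T],
\end{equation}
where $T$ is the transgression form from $D$ to $D+A$ on $M\setminus S$, and $[T]$ is its principal value. Parts (i) and (ii) can be read off from \eqref{formula}. A change of metrics and connections changes $T$ by a smooth form and an exact form $dB$, and (iii) says just that $d$ commutes with the principal value of $B$. Thus no products or restrictions of currents occur. The existence of the limit, its independence of the cut-off, and the commutation with $d$ all come from Lemma~\ref{monomial}, which is proved by integrating by parts along a rotation. We also treat the resolution as a single endomorphism, so that one formula defines all the connections and no superstructure is needed. Besides elementary Chern-Weil theory and the definition of the residue, the only result we quote is Hironaka's theorem. We recover the refinements of Theorem~\ref{main} in \cite[Section~6]{KLW} as well.

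Several of the ingredients have a history. The construction in \cite{KLW} builds on \cite{BB} and \cite{LW}. It was extended to manifolds without a global resolution in \cite{KLW2}, again within the theory of pseudomeromorphic currents; we do not consider that extension. Localization by transgression forms goes back to Bott and is developed in \cite{Suwa}. Identities of the shape \eqref{formula}, with locally integrable $T$, are central in the work of Harvey and Lawson \cite{HaL}; see also \cite{A}. The existence of principal values is due to Herrera and Lieberman \cite{HL}, and smooth cut-offs are treated, e.g., in \cite{Sam}. The usual proofs exploit the same rotational cancellation as ours, by means of Taylor expansions. The degree argument in Proposition~\ref{commute} is the one used for Bochner-Martinelli currents in \cite{PTY}.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:BB} recalls the vanishing theorem and the residues. Principal values are treated in Section~\ref{sec:pv} and the connections in Section~\ref{sec:conn}. Theorem~\ref{main} is proved in Section~\ref{sec:currents}.

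\section{Foliations, resolutions and characteristic forms}\label{sec:prelim}

\subsection{Foliations and resolutions}

The foliation $\F$ is given by a coherent subsheaf $T\F\subset TM$ of generic rank $\kappa$ that is closed under Lie brackets. We do not need it to be saturated. The set $S$ consists of the points where $N\F=TM/T\F$ is not locally free, and we put $M^\circ=M\setminus S$.

Let $E=E_0\oplus\cdots\oplus E_N$, and let $\varphi\in\End E$ equal $\varphi_k$ on $E_k$ for $k\geq1$ and $0$ on $E_0$. Then $\varphi^2=0$. Let $\rho$ be the generic rank of $\varphi$, and set
\[
f=\Lambda^\rho\varphi,
\]
a holomorphic section of $\End\Lambda^\rho E$. Over $M^\circ$ the resolution splits locally, so it is pointwise exact and $\varphi$ has rank $\rho$. On $S$ the rank of $\varphi_1$ drops. Hence $\{f=0\}=S$.

By a connection on $E$ we mean a direct sum of smooth connections on the $E_k$. Endomorphisms act on $E$-valued forms through the values, without signs. Contraction with a vector field $u$ is written $i(u)$. That $D_0$ is torsion free means that $i(u)D_0v-i(v)D_0u=[u,v]$ for smooth sections $u,v$ of $TM$.

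\subsection{Characteristic forms and transgression}\label{sec:forms}

For a connection $D$ on $E$, define forms $c_j(D)$ of degree $2j$ by
\begin{equation}\label{chern}
\prod_{k=0}^N\det\Big(I+\frac{i}{2\pi}\Theta(D_k)\Big)^{(-1)^k}=1+c_1(D)+c_2(D)+\cdots,
\end{equation}
where $\Theta$ denotes curvature. Writing $\Phi$ as a polynomial in the elementary symmetric polynomials and substituting the $c_j(D)$ gives the closed form $\Phi(D)$. In local frames it is a homogeneous polynomial of degree $\ell$ in the entries of the curvature matrices. The definition makes sense over any smooth manifold and commutes with pullback. Since the curvature of a connection matrix $\theta$ is $d\theta+\theta\wedge\theta$, we have the following.

\begin{lma}\label{ideal}
If the entries of the connection matrices of $D$ lie in an ideal $J$ generated by closed $1$-forms, then $\Phi(D)\in J^\ell$.
\end{lma}

A smooth family of connections $D^y$, $y\in\R^m$, over an open set $X\subset M$ defines a connection $D^\bullet$ over $X\times\R^m$ with the same connection matrices. For the family $D+tA$, $t\in\R$, write
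\[
\Phi(D^\bullet)=\alpha(t)+dt\wedge\beta(t),
\]
where $\alpha$ and $\beta$ are polynomials in $t$ whose coefficients are forms on $X$. Define forms $T_j$, and the \emph{transgression form} $T$, by
\begin{equation}\label{defT}
\int_0^t\beta(t')\,dt'=\sum_{j\geq1}t^jT_j,\qquad T=\sum_{j\geq1}T_j.
\end{equation}
As $\Phi(D^\bullet)$ is closed, $\partial_t\alpha=d\beta$, and therefore $\Phi(D^\bullet)=\Phi(D)+d\sum t^jT_j$ on $X\times\R$. Pulling back to the graph of a smooth function $g:X\to\R$ gives
\begin{equation}\label{transgression}
\Phi(D+gA)=\Phi(D)+d\sum_{j\geq1}g^jT_j.
\end{equation}

\section{Baum-Bott theory}\label{sec:BB}

In what follows, $\equiv$ denotes equality modulo $T\F$.

\begin{df}
A connection $\widetilde D$ on $E|_{M^\circ}$ is \emph{adapted} if it commutes with $\varphi$ and the connection it induces on $N\F=E_0/\im\varphi_1$ is basic. The latter means that the induced connection has type $(1,0)$ and that $i(u)\widetilde Dv\equiv[u,v]$ for smooth sections $u$ of $T\F$ and $v$ of $TM$.
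\end{df}

Affine combinations of adapted connections are adapted. We need the vanishing theorem of \cite{BB} with parameters, so we include its proof.

\begin{lma}\label{vanishing}
If $\widetilde D^y$, $y\in\R^m$, $m\geq0$, is a smooth family of adapted connections, then $\Phi(\widetilde D^\bullet)=0$ on $M^\circ\times\R^m$.
\end{lma}

\begin{proof}
The connection preserves the subbundles $K_k=\im\varphi_{k+1}\subset E_k$, where $K_N=0$. For $k\geq1$, the isomorphism $\varphi_k:E_k/K_k\to K_{k-1}$ respects the induced connections. So the product \eqref{chern} telescopes to the total Chern form of $E_0/K_0=N\F$.

By Frobenius' theorem there are local holomorphic coordinates $(x,w)\in\C^\kappa\times\C^{n-\kappa}$ in which the $\partial/\partial x_i$ span $T\F$. In the frame of $N\F$ given by the $\partial/\partial w_j$, the matrix of a basic connection has type $(1,0)$ and vanishes on the $\partial/\partial x_i$. Its entries thus lie in $J=(dw_1,\ldots,dw_{n-\kappa})$. Since $J^\ell=0$, Lemma~\ref{ideal} applied to $N\F$ finishes the proof.
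\end{proof}

\subsection{Baum-Bott residues}\label{sec:res}

A compact connected component $Z$ of $S$ has arbitrarily small open neighborhoods $U$ that deformation retract to $Z$ and satisfy $U\cap S=Z$. Take a connection on $E|_U$ that agrees with an adapted connection outside a compact subset of $U$. Its characteristic form has compact support by Lemma~\ref{vanishing}, and $\res^\Phi(\F;Z)$ is by definition the class of this form in
\[
H^{2\ell}_c(U,\C)\simeq H_{2n-2\ell}(U,\C)\simeq H_{2n-2\ell}(Z,\C).
\]
The class is independent of the choices \cite[Sections~5--7]{BB}. A closed current with compact support in $U$ \emph{represents} the residue if it defines the same class in $H^{2\ell}_c(U,\C)$.

\section{Principal value currents}\label{sec:pv}

A \emph{cut-off} is a smooth function $\chi:[0,\infty)\to\R$ that vanishes near $0$ and equals a constant $\chi(\infty)$ near $\infty$. If $\chi$ is a cut-off, then so are its powers $\chi^j$, $j\geq1$, and the function
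\[
\dot\chi(t):=t\chi'(t),\qquad\text{for which }\dot\chi(\infty)=0.
\]

\subsection{Monomials}

\begin{lma}\label{monomial}
For each monomial $\mu=\bar z^q/z^m$, $m,q\in\N^n$, there is a distribution $[\mu]$ on $\C^n$ with the following property. Let $h=e^\psi|z^c|^2$, where $\psi$ is real and smooth on an open set $V\subset\C^n$, and where $c\in\N^n$ has $c_j>0$ whenever $m_j>0$. Then, for every cut-off $\chi$,
\[
\lim_{\epsilon\to0}\chi(h/\epsilon)\,\mu=\chi(\infty)\,[\mu]\quad\text{as distributions on }V.
\]
\end{lma}

\begin{proof}
We use induction on $\sum_j\max(m_j-q_j,0)$. If this number is $0$, then $\mu$ is locally bounded, and dominated convergence gives the claim with $[\mu]=\mu$.

Otherwise fix $j$ with $m_j>q_j$, and let
\[
LF=z_j\partial_{z_j}F-\bar z_j\partial_{\bar z_j}F=\partial_{z_j}(z_jF)-\partial_{\bar z_j}(\bar z_jF).
\]
Then $L\mu=-(m_j+q_j)\mu$ and $L|z^c|^2=0$, so that $L\big(\chi(h/\epsilon)\big)=\dot\chi(h/\epsilon)L\psi$. Applying $L$ to the smooth function $\chi(h/\epsilon)\mu$ yields
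\begin{multline*}
(m_j+q_j)\,\chi(h/\epsilon)\mu=\partial_{\bar z_j}\big(\chi(h/\epsilon)\,\bar z_j\mu\big)-\partial_{z_j}\big(\chi(h/\epsilon)\,z_j\mu\big)\\
+\dot\chi(h/\epsilon)\big((\partial_{z_j}\psi)\,z_j\mu-(\partial_{\bar z_j}\psi)\,\bar z_j\mu\big).
\end{multline*}
The induction hypothesis applies to $z_j\mu$ and $\bar z_j\mu$. The last term tends to $0$, because $\dot\chi(\infty)=0$. So the claim holds with $[\mu]=\big(\partial_{\bar z_j}[\bar z_j\mu]-\partial_{z_j}[z_j\mu]\big)/(m_j+q_j)$.
\end{proof}

\subsection{Tame forms}

Let $s$ be a holomorphic section of a vector bundle on $M$. A holomorphic map $\pi:V\to M$, with $V\subset\C^n$ open, is a \emph{monomial chart} for $s$ if $\pi^*s=z^cs_0$ for some $c\in\N^n$ and some nowhere vanishing holomorphic section $s_0$. For any Hermitian metric we then have $\pi^*|s|^2=e^\psi|z^c|^2$ with $\psi$ smooth.

We use Hironaka's theorem \cite{Hir,BM} in the following form. \emph{Given finitely many holomorphic sections of vector bundles on $M$, none identically zero, each point has a neighborhood $U$ and a proper modification $\pi:U'\to U$, with $U'$ smooth, such that in suitable coordinates centered at any point of $U'$ the map $\pi$ is a monomial chart for all the sections.} This is principalization of the product of the ideals that the sections generate.

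\begin{df}
A smooth form $\omega$ on $M^\circ$ is \emph{tame} if, in every monomial chart for $f$, say with $\pi^*f=z^af_0$, the form $\pi^*\omega$ is locally a smooth form divided by a power of $z^a$. A bundle-valued form is tame if its coefficients in local frames on $M$ are.
\end{df}

This is a local notion on $M$, and it involves no metrics. Smooth forms on $M$ are tame. Sums, wedge products and exterior derivatives of tame forms are clearly tame.

\begin{prop}\label{pv}
For each tame form $\omega$ there is a current $[\omega]$ on $M$ such that
\[
\lim_{\epsilon\to0}\chi(|s|^2/\epsilon)\,\omega=\chi(\infty)\,[\omega]
\]
for every cut-off $\chi$ and every holomorphic section $s$ of a Hermitian vector bundle that vanishes on $S$ but not identically.
\end{prop}

\begin{proof}
Apply Hironaka's theorem to $f$ and $s$, and let $\xi$ be a test form on $U$. Pull back to $U'$ and take a partition of unity on the compact set $\pi^{-1}(\supp\xi)$. Then $\int\chi(|s|^2/\epsilon)\,\omega\wedge\xi$ becomes a finite sum of integrals
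\[
\int\chi\big(e^\psi|z^c|^2/\epsilon\big)\,z^{-ka}\,\eta,
\]
where the test forms $\eta$ do not depend on $\chi$ or $\epsilon$. Since $s$ vanishes on $S$, we have $c_j>0$ whenever $a_j>0$. By Lemma~\ref{monomial} the sum tends to $\chi(\infty)\sum\langle[z^{-ka}],\eta\rangle$, which defines a current on $U$. This expression does not involve $c$ or $\psi$. So the same limit is obtained if $|s|$ is replaced by $|f|$, for any fixed metric, and it is therefore independent of $s$.
\end{proof}

The map $\omega\mapsto[\omega]$ is linear and local, and it preserves bidegrees. We have $[\omega]=\omega$ on every open set to which $\omega$ extends smoothly. In particular, $d[\omega]-[d\omega]$ is supported on $S$.

\begin{prop}\label{commute}
Let $Z$ be a connected component of $S$. If all components of the tame form $\omega$ have antiholomorphic degree at most $\codim Z-2$, then $d[\omega]=[d\omega]$ near $Z$.
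\end{prop}

\begin{proof}
After shrinking $M$ we have $S=Z$. Let $h=|f|^2$ and $\chi(\infty)=1$. By Proposition~\ref{pv} and the Leibniz rule,
\[
d[\omega]-[d\omega]=\lim_{\epsilon\to0}\dot\chi(h/\epsilon)\,d\log h\wedge\omega.
\]
The right hand side has antiholomorphic degree less than $\codim Z$. It is therefore enough to show that, locally, its product with $\bar\eta$ vanishes for each holomorphic form $\eta$ of degree $\dim Z+1$. Since $\dot\chi(\infty)=0$, this follows from Proposition~\ref{pv} once we know that $d\log h\wedge\bar\eta$ is tame.

In a monomial chart for $f$,
\[
\pi^*d\log h=d\psi+\sum_ja_j\Big(\frac{dz_j}{z_j}+\frac{d\bar z_j}{\bar z_j}\Big).
\]
If $a_j>0$, then $\pi$ maps $\{z_j=0\}$ into $Z$. The restriction of $\pi$ to this hyperplane thus has rank at most $\dim Z$, and so it pulls $\eta$ back to $0$. In other words, the holomorphic form $dz_j\wedge\pi^*\eta$ is divisible by $z_j$. Hence $(d\bar z_j/\bar z_j)\wedge\pi^*\bar\eta$ is smooth, and $d\log h\wedge\bar\eta$ is tame.
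\end{proof}

\section{Construction of connections}\label{sec:conn}

Give $E$ the direct sum of the Hermitian metrics on the $E_k$. Let $D$ be a connection on $E$ such that $D_0$ has type $(1,0)$ and is torsion free. The types of $D_1,\ldots,D_N$ are arbitrary for now.

On $M^\circ$, let $\sigma$ be the Moore-Penrose inverse of $\varphi$. It vanishes on $(\im\varphi)^\perp$ and inverts $\varphi:(\ker\varphi)^\perp\to\im\varphi$, so it maps $E_{k-1}$ to $E_k$. The maps $\varphi\sigma$ and $\sigma\varphi$ are the orthogonal projections onto $\im\varphi$ and $(\ker\varphi)^\perp$. By exactness,
\begin{equation}\label{homotopy}
\im(I-\varphi\sigma-\sigma\varphi)\subset E_0.
\end{equation}
The next lemma rests on the classical expression of $\sigma$ in terms of minors; cf.\ \cite{AW07,LW} for its use in residue theory.

\begin{lma}\label{sigma}
The section $\sigma$ is tame.
\end{lma}

\begin{proof}
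For a smooth local section $\gamma$ of $\End E$, let $f_\gamma=\frac{d}{dt}\Lambda^\rho(\varphi+t\gamma)|_{t=0}$, which is smooth across $S$. We claim that, for the Hilbert-Schmidt inner product,
\begin{equation}\label{minors}
\tr(\sigma\gamma)=\langle f_\gamma,f\rangle/|f|^2\quad\text{on }M^\circ.
\end{equation}
At a given point, choose orthonormal bases of the source and the target in which $\varphi$ is diagonal, with nonzero entries $\lambda_1,\ldots,\lambda_\rho$. The only nonzero entry of $f$ is the leading minor $\lambda_1\cdots\lambda_\rho$. So the right hand side of \eqref{minors} is the logarithmic derivative of that minor, which is $\sum_{j\leq\rho}\gamma_{jj}/\lambda_j=\tr(\sigma\gamma)$.

In a monomial chart, \eqref{minors} becomes $z^{-a}\langle\pi^*f_\gamma,f_0\rangle/|f_0|^2$, and so $\tr(\sigma\gamma)$ is tame. Every matrix entry of $\sigma$ is of this form.
\end{proof}

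The $\End E$-valued $1$-form $D\varphi=D\circ\varphi-\varphi\circ D$ is smooth on $M$. Define a $(1,0)$-form $b$ on $M^\circ$, with values in $\End E_0\subset\End E$, by
\[
\big(i(u)b\big)v=-\big(i(v)D\varphi\big)\sigma u,\qquad u,v\in TM.
\]
If $u$ is a section of $T\F$, then $u=\varphi\sigma u$, and so $(i(v)D\varphi)\sigma u\equiv i(v)Du$. As $D_0$ is torsion free, it follows that
\begin{equation}\label{bott}
i(u)(D+b)v\equiv[u,v]\qquad\text{for sections $u$ of $T\F$ and $v$ of $TM$.}
\end{equation}
Now define a connection on $E|_{M^\circ}$ by
\begin{equation}\label{tildeD}
\widetilde D=\varphi\circ D\circ\sigma+(D+b)\circ(I-\varphi\sigma).
\end{equation}
Equivalently, $\widetilde D=D+A$ with $A=b(I-\varphi\sigma)-(D\varphi)\sigma$.

\begin{lma}\label{adapted}
The form $A$ is tame and $\widetilde D$ is adapted. If $D$ has type $(1,0)$, then so does $A$.
\end{lma}

\begin{proof}
The entries of $A$ are polynomials in those of $\sigma$, with coefficients that are smooth on $M$. So $A$ is tame by Lemma~\ref{sigma}. If $D$ has type $(1,0)$, then so does $D\varphi$, since $\varphi$ is holomorphic, and hence so does $A$.

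From $\varphi^2=0$, $\varphi b=0$ and $\varphi\sigma\varphi=\varphi$ we get
\[
\varphi\circ\widetilde D-\widetilde D\circ\varphi=\varphi\circ D\circ(I-\varphi\sigma-\sigma\varphi).
\]
This vanishes by \eqref{homotopy}, because $D$ preserves $E_0$ and $\varphi$ is zero there.

For a section $v$ of $TM$, put $v'=v-\varphi\sigma v$. Then $v'\equiv v$ and $\widetilde Dv\equiv(D+b)v'$. The $(0,1)$-part of the latter form is $\dbar v'\equiv\dbar v$. If $u$ is a section of $T\F$, then \eqref{bott} and involutivity give $i(u)\widetilde Dv\equiv[u,v']\equiv[u,v]$. Thus the induced connection is basic.
\end{proof}

Finally, choose a cut-off $\chi$ with $\chi(\infty)=1$ and a section $s$ as in Proposition~\ref{pv}, for instance $s=f$. Set
\begin{equation}\label{hatD}
\widehat D^\epsilon=D+\chi_\epsilon A,\qquad\chi_\epsilon=\chi(|s|^2/\epsilon).
\end{equation}
Since $\chi_\epsilon$ vanishes near $S$, this is a smooth connection on all of $M$, and it has type $(1,0)$ if $D$ does. Up to notation, \eqref{tildeD} and \eqref{hatD} are the connections of \cite[Section~5]{KLW}.

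\section{Baum-Bott currents}\label{sec:currents}

The following result contains all of Theorem~\ref{main} except (iii), which is part of Proposition~\ref{dependence}.

\begin{thm}\label{precise}
In the setting of Section~\ref{sec:conn}, the transgression form $T$ of the family $D+tA$ on $M^\circ$ is tame, and
\[
R^\Phi:=\lim_{\epsilon\to0}\Phi(\widehat D^\epsilon)=\Phi(D)+d[T].
\]
In particular, the limit does not depend on $\chi$ or $s$. It is a locally finite sum of currents $R^\Phi_Z$ that satisfy {\rm(i)} and {\rm(ii)} of Theorem~\ref{main}. If $D$ has type $(1,0)$, then the components of $R^\Phi$ have bidegrees $(\ell+j,\ell-j)$, $0\leq j\leq\ell$.
\end{thm}

\begin{proof}
The forms $T_j$ in \eqref{defT} are locally polynomials in the entries of $A$ and $dA$ with smooth coefficients, so they are tame. By \eqref{transgression},
\[
\Phi(\widehat D^\epsilon)=\Phi(D)+d\sum_{j\geq1}\chi_\epsilon^jT_j
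\]
on $M^\circ$. This identity also holds near $S$, where $\chi_\epsilon=0$. Proposition~\ref{pv}, applied to the cut-offs $\chi^j$, shows that the right hand side tends to the closed current $\Phi(D)+d[T]$.

On $M^\circ$ this current equals $\Phi(D)+dT=\Phi(\widetilde D)$, which is zero by Lemmas~\ref{adapted} and~\ref{vanishing}. So $R^\Phi$ is supported on $S$. Let $R^\Phi_Z$ be the current that equals $R^\Phi$ near $Z$ and vanishes outside $Z$. The components of $S$ form a locally finite family, so $R^\Phi=\sum R^\Phi_Z$. Since $A$, $T$ and $[T]$ are constructed locally from the data, (i) follows.

Let $Z$ be compact and let $U$ be as in Section~\ref{sec:res}. Choose a smooth function $g$ on $U$ that is $0$ near $Z$ and $1$ outside a compact set. By definition, $\Phi(D+gA)$ represents $\res^\Phi(\F;Z)$. By \eqref{transgression},
\[
R^\Phi_Z-\Phi(D+gA)=d\Big([T]-\sum_{j\geq1}g^jT_j\Big)\quad\text{on }U,
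\]
and the current in parentheses has compact support in $U$. This proves (ii).

If $D$ has type $(1,0)$, then in holomorphic frames and coordinates the connection matrices of $\widehat D^\epsilon$ have entries in the ideal $(dz_1,\ldots,dz_n)$. The last assertion now follows from Lemma~\ref{ideal}.
\end{proof}

\begin{remark}
If $s=f$ and $U$ is relatively compact with $\overline U\cap S=Z$, then we may take $g=\chi_\epsilon$ for small $\epsilon$. So the forms $\Phi(\widehat D^\epsilon)|_U$ themselves represent the residue. Moreover, the proof of Proposition~\ref{pv} exhibits $[T]$ locally as a direct image of principal values of monomials times test forms. Thus $[T]$ and $R^\Phi$ are pseudomeromorphic in the sense of \cite{AW10}.
\end{remark}

\subsection{Changing the metrics and connections}

Consider a second choice of metrics and connections as in Section~\ref{sec:conn}, and mark the associated objects with a prime.

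\begin{prop}\label{dependence}
There is a tame form $B$ of degree $2\ell-2$ such that
\begin{equation}\label{difference}
(R^\Phi)'-R^\Phi=d\big(d[B]-[dB]\big).
\end{equation}
If $D$ and $D'$ have type $(1,0)$ and $\codim Z\geq\ell$, then $(R^\Phi_Z)'=R^\Phi_Z$.
\end{prop}

\begin{proof}
On $M^\circ\times\R^2$, write the characteristic form of the family $(1-r)(D+tA)+r(D'+tA')$ as
\[
\Omega=\alpha+dt\wedge\beta+dr\wedge\gamma+dr\wedge dt\wedge\delta.
\]
Here $\alpha,\beta,\gamma,\delta$ are polynomials in $(r,t)$ with tame coefficients. Since $\Omega$ is closed,
\begin{equation}\label{closed}
\partial_r\alpha=d\gamma,\qquad\partial_r\beta-\partial_t\gamma+d\delta=0.
\end{equation}
For $t=1$ the connections are adapted, so $\gamma(r,1)=0$ by Lemma~\ref{vanishing}. For $t=0$ they are smooth on $M$. Hence $\tau=\int_0^1\gamma(r,0)\,dr$ is smooth on $M$, and $d\tau=\Phi(D')-\Phi(D)$ by the first identity in \eqref{closed}. Let $B$ be the integral of $\delta$ over the unit square. Integrating the second identity over the square gives
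\[
T'-T+\tau+dB=0.
\]
By Theorem~\ref{precise}, $(R^\Phi)'-R^\Phi=d\tau+d[T'-T]=-d[dB]$, which is \eqref{difference}.

If $D$ and $D'$ have type $(1,0)$, then $\Omega\in(dz_1,\ldots,dz_n)^\ell$ by Lemma~\ref{ideal}. So $B$ has holomorphic degree at least $\ell$, and thus antiholomorphic degree at most $\ell-2$. When $\codim Z\geq\ell$, Proposition~\ref{commute} shows that \eqref{difference} vanishes near $Z$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{remark}
The current $d[B]-[dB]$ is supported on $S$, so \eqref{difference} gives a transgression formula as in \cite[Proposition~6.2]{KLW}. Also, $dT=-\Phi(D)$ on $M^\circ$, so $R^\Phi=d[T]-[dT]$. If $D$ has type $(1,0)$, then $T$ has antiholomorphic degree at most $\ell-1$. Proposition~\ref{commute} then shows that $R^\Phi_Z=0$ when $\codim Z>\ell$, which is \cite[Corollary~6.4]{KLW}.
\end{remark}

\end{document}
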